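\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\bq}{\mathbf q}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\baselineskip=15pt

\title[Components of real moduli spaces on surfaces]{Unboundedly many components
in moduli spaces of real bundles on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a real algebraic curve, the semistable real bundles of a given topological
type form a connected moduli space. On a complex projective surface, the moduli
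space of semistable sheaves is irreducible once $c_2$ is large. We prove that
connectedness fails for real bundles on surfaces, however large $c_2$ is. For
every $\ell$ we construct a polarized real surface such that, for all large $c_2$,
the real locus of the rank two Gieseker moduli space has at least $c_2^\ell$
connected components which consist entirely of stable real vector bundles of a
single topological type. These components are compact and of the expected
dimension. Consequently, the analogue of the Atiyah--Jones conjecture for real
Einstein--Hermitian connections is false already for $\pi_0$. For the
uncompactified moduli space, the same growth is shown to occur on a blow-up of
every regular surface with a real point and a nonzero holomorphic two-form.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected smooth complex projective surface with an
anti-holomorphic involution $\sigma_X$. A \textit{real} vector bundle on $X$ is a
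holomorphic vector bundle $E$ together with an anti-holomorphic, fiberwise
conjugate linear involution $\rho$ over $\sigma_X$. In rank two with trivialized
determinant, these are the real principal ${\rm SL}(2,\C)$--bundles of
\cite{BGH1} for the split real form. Two real bundles have the same
\textit{topological type} if some $C^\infty$ isomorphism between them commutes
with the involutions. A real bundle is called stable if the underlying
holomorphic bundle is slope stable.

Fix a real polarization $H$. Let $M_H(n)$ be the Gieseker moduli space of rank
two semistable sheaves on $X$ with trivial determinant and $c_2=n$. It is a
projective scheme over $\R$, and for large $n$ it is irreducible over $\C$
\cite{GL}, \cite{OG}. We study its real locus $M_H(n)(\R)$ in the Euclidean
topology.

\begin{theorem}\label{thm1}
Let $A$ be a real elliptic curve whose real locus has two components, and let
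$\ell$ be a positive integer. There is a smooth real projective curve $C$, and a
real polarization $H$ on $X=C\times A$, such that for every sufficiently large
$n$ the space $M_H(n)(\R)$ has at least $n^\ell$ connected components with the
following properties:
\begin{enumerate}
\item All their points are stable real vector bundles, and all these bundles
have the same topological type.
\item Each of them contains a point at which $M_H(n)$ is smooth of the expected
dimension $4n$.
\end{enumerate}
\end{theorem}

The surface and the polarization do not depend on $n$. The components are
compact, and no bundle in them can be joined by a real path in $M_H(n)$ to a
sheaf that is not locally free.

Let $\omega$ be a K\"ahler form in the class of $H$ with
$\sigma_X^*\omega=-\omega$. By \cite[Theorem 1.2]{BGH1}, a stable real bundle has
an Einstein--Hermitian structure preserved by $\rho$. On a $C^\infty$ real
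${\rm SU}(2)$--bundle the $\rho$--invariant connections form an affine space, so
their quotient by the invariant gauge group is connected. The real analogue of
the Atiyah--Jones conjecture \cite{AJ} would say that the Einstein--Hermitian
locus approximates this quotient in homology, in a range of degrees growing with
$c_2$. This fails in degree zero:

\begin{corollary}\label{cor1}
Let $(X,H)$ be as in Theorem \ref{thm1}. For every large $n$ there is a
$C^\infty$ real ${\rm SU}(2)$--bundle with $c_2=n$ whose moduli space of
$\rho$--invariant Einstein--Hermitian connections has at least $n^\ell$ connected
components.
\end{corollary}

Theorem \ref{thm1} and Corollary \ref{cor1} are proved at the end of Section
\ref{sec4}. The curve $C$ has to be chosen with care. If the components are not
required to be compact or of the expected dimension, then many more surfaces can
be used, including simply connected surfaces of general type. We prove the
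following in Section \ref{sec5}:

\begin{theorem}\label{thm2}
Let $X_0$ be a smooth real projective surface with $X_0(\R)\neq\emptyset$,
$H^1(X_0,\cO)=0$ and $H^0(X_0,K_{X_0})\neq0$. For every $\ell\geq1$ there is a
polarized blow-up $X$ of $X_0$ at $\ell+3$ real points, with exceptional divisor
$\Delta$, such that the following holds. For every large $n$, the moduli space of
stable real rank two vector bundles on $X$ with determinant $\cO(\Delta)$ and
$c_2=n$ has at least $n^\ell$ connected components of one topological type.
\end{theorem}

The idea behind Theorem \ref{thm1} is as follows. A bundle on $C\times A$ that is
semistable on the fibers over $C$ gives a map $\psi:C\to\PP^1$ of degree $c_2$.
Sign changes in the real structure of the bundle can force $\psi|_{C(\R)}$ to
oscillate many times across two fixed intervals. The rational functions that
barely achieve such oscillations are the Zolotarev fractions. In Section
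\ref{sec2} we show that one suitable equation traps the oscillating deformations
of these fractions in a compact set, in all large degrees at once. In Section
\ref{sec3} we construct a curve whose meromorphic functions are locally
described by such an equation.

When the base is a curve, connectedness for each topological type was
established in \cite{BHH} and \cite{Sc} for vector bundles, and in \cite{BGH2}
for pseudo-real principal bundles; the components of the real loci in all ranks
and degrees are determined in \cite{SS}. Real instantons on surfaces were studied
in \cite{Wa}. Without the involution, the stable form of the Atiyah--Jones
conjecture is due to Taubes \cite{Ta}, and the original conjecture on $S^4$ was
proved in \cite{BHMM}. We know of no earlier example in which the number of
components of one topological type is unbounded on a fixed real surface.

Several classical tools are used. For Zolotarev fractions see \cite{Ak}. The
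encoding of equations by cross-ratios is von Staudt's, as in Mn\"ev's
universality theorem \cite{Mn}. The description of bundles on an elliptic surface
by spectral data, and the polarizations adapted to it, are from \cite{Fr} and
\cite{FMW}. The quadratic form in Section \ref{sec5} is the one in Hermite's
criterion for interlacing roots.

Our results concern rank two and surfaces with real points. They do not decide
what happens for a general curve $C$, or when $\sigma_X$ has no fixed point.

\section{Deformations of Zolotarev fractions}\label{sec2}

Identify $J:={\rm Pic}^0(A)$ with $\C/(T\mathbb Z+2\pi i\mathbb Z)$, where $T>0$,
so that the real structure is $u\mapsto-\overline u$. Let $P:J\to\PP^1$ be a real
even function of degree two. The set $I:=P(\R)\cup P(\R+\pi i)$ is a union of two
disjoint arcs of $\PP^1(\R)$. We require that $\infty\notin I$, so
$$
I=[e_1,e_2]\cup[e_3,e_4],\qquad e_1<e_2<e_3<e_4,
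$$
where the $e_i$ are the branch values of $P$. The points of $J$ over
$\PP^1(\R)\setminus I$ are real.

Define a real meromorphic function $Z$ on $\PP^1\setminus\{0\}$ by
$$
Z(1/\cosh u)=P(u).
$$
Its critical points are $\pm1/\cosh(jT/2)$, $j\geq1$, and they are simple. All
four $e_i$ occur as critical values. Since $Z$ maps $[-1,1]\setminus\{0\}$ into
$I$, we have $Z''>0$ at the critical points over $e_1,e_3$, and $Z''<0$ at those
over $e_2,e_4$. Also, $Z$ is injective on $[3,5]$.

For a large integer $n$, put $q=e^{-nT}$ and
$$
x_n(u)=\sum_{j\in\mathbb Z}\frac1{\cosh(u+jnT)}.
$$
This is an even elliptic function of order two with periods $nT$ and $2\pi i$.
It satisfies $x_n(u+\pi i)=-x_n(u)$, and it is positive and decreasing on
$[0,nT/2]$. The \textit{Zolotarev fraction} $Z_n$ is the real rational function
of degree $n$ with $Z_n\circ x_n=P$. We have
$Z_n^{-1}(I)=\pm x_n(\R)\subset(-2,2)$. The critical points of $Z_n$ are simple,
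and they form the set
$$
\Sigma_n=\{\pm x_n(jT/2)\,\mid\,0<j<n\}.
$$
For $c=\pm x_n(jT/2)$ put
$$
I_c=\pm x_n\big([jT/2-T/4,\ jT/2+T/4]\big).
$$
These intervals have disjoint interiors, and $Z_n$ sends their end points to the
interior of $I$.

In this section, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are
independent of $n$, of $c$, and of the quantities $m$ and $\delta$ introduced
below. From the series, and from $x_n(nT/2)\geq2/\cosh(nT/2)$, we get
\begin{equation}\label{e-c}
|c|\asymp e^{-jT/2},\qquad 15q\leq c^2\leq1 .
\end{equation}

Fix $r<\min(T/4,1/2)$ such that $P$ has no pole within distance $r$ of a critical
point. Let $D_c$ be the image of $\{|v|<r\}$ under the univalent map
$v\mapsto\pm x_n(jT/2+v)$. The sets $D_c$ are disjoint and contain no end point
of the above intervals. Since $|\cosh(a+ib)|\geq\cosh a\cos b$, we have
$|x|\leq\min(2|c|,3/2)$ on $D_c$. As $n\to\infty$, every limit of the functions
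$x_n(jT/2+v)/|c|$ is a nonzero multiple of $e^{-v}$, $1/\cosh(v+j'T/2)$ or
$\cosh(v-j'T/2)$, with $j'\geq1$. These limits are nonconstant, hence univalent.
So $|x_n'(jT/2+v)|\asymp|c|$ for $|v|\leq r/2$.

Fix a smooth radial function of $v$ supported in $|v|\leq r/2$ and equal to $1$
near $0$. Let $\chi_c$ be the corresponding function on $D_c$. Then
\begin{equation}\label{e-sc}
|Z_n''(c)|\asymp c^{-2},\qquad\text{and}\qquad
|d\chi_c|\lesssim|c|^{-1}\asymp|Z_n'|\ \text{ on }{\rm supp}(d\chi_c).
\end{equation}

Let $B=\{|x-4|\leq1\}$. Let $\mathcal H_\C$ be the Banach space of continuous
functions on $B$ that are holomorphic in the interior, and let $\mathcal H$ be the
real subspace of functions that are real on $[3,5]$. Adding the terms $\pm j$ of
the series gives $x_n(u)=G_q(1/\cosh u)$, where near $B$
$$
G_q(x)=x+\sum_{j\geq1}\frac{4xq^j(1+q^{2j})}{4q^{2j}+x^2(1-q^{2j})^2}
=x+\frac{4(q+q^2)}x+O(q^3).
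$$
This is holomorphic in $q$ near $0$. Let $h_q\in\mathcal H_\C$ be the inverse of
$G_q$ that is close to the identity. Then $Z_n=Z\circ h_q$ on $B$ for
$q=e^{-nT}$, and $h_q=x-4q/x+O(q^2)$. From
$\partial_qh_q=-h_q'\cdot(\partial_qG_q)\circ h_q$ we obtain
\begin{equation}\label{e-hq}
\partial_qh_q=-4(1+2q)\,h_q'(x)\Big(\frac1x+\frac{4q}{x^3}\Big)+O(q^2).
\end{equation}

We now move the critical values of $Z_n$. Take a small $\delta>0$, and real
numbers $m=(m_c)_{c\in\Sigma_n}$ with
\begin{equation}\label{e-box}
|m_c|\leq\delta q^2/c^2 .
\end{equation}
Write $\|m\|=\sum_c|m_c|c^2$, and put
$$
\widetilde Z_m=Z_n-\sum_cm_cZ_n''(c)\chi_c .
$$
By \eqref{e-c} and \eqref{e-sc}, we have $m_cZ_n''(c)=O(\delta)$. So, for small
$\delta$,
\begin{equation}\label{e-over}
\widetilde Z_m(c)\notin I\ \text{ if }m_c>0,\qquad
\widetilde Z_m(c)\in{\rm int}(I)\ \text{ if }m_c<0 .
\end{equation}

\begin{lemma}\label{lem-qc}
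There is a homeomorphism $f_m$ of $\PP^1$, commuting with conjugation and
depending continuously on $m$, such that $Z_{n,m}:=\widetilde Z_m\circ f_m^{-1}$
is a real rational function of degree $n$ whose critical points are the $f_m(c)$,
all simple. Moreover, $f_m(x)=x+O(q)$ for $|x|\geq2$. On $B$ we have
$Z_{n,m}=Z\circ h_{n,m}$ with
\begin{equation}\label{e-h}
h_{n,m}(x)=h_q(x)-h_q'(x)\int\frac{d\nu(\zeta)}{x-\zeta}+O(\delta\|m\|).
\end{equation}
Here $\nu$ is the sum, over all $c$, of the point mass $m_c$ at $c$ and of a
complex measure on $D_c$ of total variation $O(\delta|m_c|)$.
\end{lemma}

\begin{proof}
By \eqref{e-sc}, the map $\widetilde Z_m$ is quasiregular of degree $n$ and is
branched only at $\Sigma_n$. Its Beltrami coefficient $\mu$ vanishes outside the
$D_c$. On $D_c$ we have
$$
|\mu|\lesssim\frac{|m_c|}{c^2},\qquad|\mu-\mu_0|\lesssim\frac{m_c^2}{c^4},
\qquad\text{where }\ \mu_0:=-\frac{m_cZ_n''(c)\,\partial_{\bar\zeta}\chi_c}{Z_n'}.
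$$
Let $f=f_m$ be the principal solution of the Beltrami equation for $\mu$
\cite[Chapter 5]{AIM}. It is a homeomorphism depending continuously on $m$, and
$$
f(x)=x+\frac1\pi\int\frac{\mu f_\zeta}{x-\zeta}\,dA(\zeta),\qquad
\|f_\zeta-1\|_{L^2}\leq2\|\mu\|_{L^2}.
$$
By uniqueness it commutes with conjugation. The map $\widetilde Z_m\circ f^{-1}$ is
holomorphic, which gives the first assertion.

For $|x|\geq2$, the Cauchy--Pompeiu formula gives
$$
\frac1\pi\int_{D_c}\frac{\mu_0}{x-\zeta}\,dA=\frac{m_c}{x-c}.
$$
We have $\|\mu\|_{L^2(D_c)}\lesssim|m_c/c|$. Therefore,
$\|\mu\|_{L^2}^2\lesssim\delta^2q^4\sum c^{-6}\lesssim\delta^2q$, and
$$
\int_{D_c}|\mu f_\zeta-\mu_0|\,dA\lesssim\frac{m_c^2}{c^2}+
\frac{|m_c|}{|c|}\,\delta\sqrt q\lesssim\delta|m_c| .
$$
Thus $f(x)=x+\int d\nu/(x-\zeta)$ for $|x|\geq2$, with $\nu$ as stated. The total
variation of $\nu$ is $O(\sum|m_c|)=O(\delta q)$. Put $h_{n,m}=h_q\circ f^{-1}$ on
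$B$. Taylor's formula gives \eqref{e-h} with error $O((\sum|m_c|)^2)$. Finally,
$$
\Big(\sum|m_c|\Big)^2\leq\|m\|\sum|m_c|c^{-2}\lesssim\delta\|m\| . \qedhere
$$
\end{proof}

Fix $k\geq1$. Let $\Phi$ be a holomorphic function on a neighborhood of
$\id=(x,\ldots,x)$ in $\mathcal H_\C^k$ which is real on $\mathcal H^k$. For small
$\bq=(q_1,\ldots,q_k)$ write $h_\bq=(h_{q_1},\ldots,h_{q_k})$. For $|\zeta|<3$ put
$$
R_a(\bq,\zeta)=-D_a\Phi(h_\bq)\Big[\frac{h_{q_a}'(x)}{x-\zeta}\Big],
$$
where $D_a$ is the differential in the $a$-th variable.

\begin{definition}\label{def-adm}
The function $\Phi$ is {\em admissible} if
\begin{enumerate}
\item the $2$--jet of $\bq\mapsto\Phi(h_\bq)$ at $0$ vanishes, and its cubic Taylor
term is negative on $[0,\infty)^k\setminus\{0\}$, and
\item each $R_a(0,\zeta)/\zeta^2$ is holomorphic at $0$ and positive on $[-1,1]$.
\end{enumerate}
\end{definition}

Take integers $n_1,\ldots,n_k$ and $N$ with
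\begin{equation}\label{e-N}
N\leq n_a\leq4N/3,
\end{equation}
and put $q_a=e^{-n_aT}$. From now on $m=(m^1,\ldots,m^k)$, where $m^a$ is indexed
by $\Sigma_{n_a}$; we continue to write $m_c$ for the coordinates. Let
$\mathcal B$ be the open box in which all the inequalities \eqref{e-box} are
strict. Put $h(m)=(h_{n_a,m^a})_a$ and
$$
\mathcal Z=\{m\in\mathcal B\,\mid\,\Phi(h(m))=0\},\qquad
\mathcal K=\{m\in\mathcal Z\,\mid\,m_c\geq0\text{ for all }c\}.
$$

\begin{proposition}\label{prop-trap}
Let $\Phi$ be admissible. For a sufficiently small fixed $\delta$ and all large
$N$, the set $\mathcal K$ is compact and contains a point whose coordinates are
all positive.
\end{proposition}

\begin{proof}
Let $r_a>0$ be the coefficient of $\zeta^2$ in $R_a(0,\zeta)$. By \eqref{e-hq}
and the expansion $1/(x-\zeta)=\sum\zeta^j/x^{j+1}$,
$$
\partial_{q_a}\Phi(h_\bq)=4(1+2q_a)\big(R_a(\bq,0)+4r_aq_a\big)+O(|\bq|^2).
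$$
The left side is $O(|\bq|^2)$. Hence, for $|\zeta|\leq2$,
$$
R_a(\bq,\zeta)=R_a(0,\zeta)-4r_aq_a+O(|\bq||\zeta|+|\bq|^2).
$$
By \eqref{e-N}, for every $a$ we have $|\bq|=o(\sqrt{q_a})$ and
$|\bq|^3=o(q_a^2)$ as $N\to\infty$. So the error term is $o(c^2)$ on $D_c$ for
$c\in\Sigma_{n_a}$, and $|R_a(\bq,\zeta)|\lesssim c^2$ there.

When $|c|$ is below a small constant, \eqref{e-c} gives
$R_a(0,c)-4r_aq_a\geq r_ac^2/2$. For the remaining $c$, the number $R_a(0,c)$ is
bounded below by a positive constant, while $q_a\to0$. Therefore, there is
$\kappa>0$ such that $R_a(\bq,c)\geq2\kappa c^2$ for all $a$ and $c$ when $N$ is
large.

Let $m\in\overline{\mathcal B}$ have nonnegative coordinates, and put
$\|m\|=\sum\|m^a\|$. Lemma \ref{lem-qc} and Taylor's formula give
$$
\Phi(h(m))=\Phi(h_\bq)+\sum_a\sum_{c\in\Sigma_{n_a}}m_cR_a(\bq,c)+O(\delta\|m\|)
\geq\Phi(h_\bq)+\kappa\|m\|
$$
if $\delta$ is small. If $m\in\partial\mathcal B$, then
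$\|m\|\geq\delta\min_aq_a^2$. As $\Phi(h_\bq)=O(|\bq|^3)$, it follows that
$\Phi(h(m))>0$. So $\mathcal K$ is closed in $\overline{\mathcal B}$. On the other
hand, $\Phi(h(0))=\Phi(h_\bq)<0$. Hence $\mathcal K$ meets the open segment from
$0$ to the positive vertex of the box.
\end{proof}

\section{Real curves and their meromorphic functions}\label{sec3}

We first find the linear part of an admissible function. Let $\mathcal W$ be the
real span of the following functions on the interval $(3,5)$:
\begin{equation}\label{e-W}
1,\quad x,\quad x^2,\quad\frac1x,\quad\frac1{x^2},\quad
\frac1{Z'},\quad\frac Z{Z'},\quad\frac{Z^2}{Z'} .
\end{equation}
It does not change if $P$ is composed with a real M\"obius transformation.

\begin{lemma}\label{lem-pos}
The functions \eqref{e-W} are linearly independent. There are distinct points
$w_1,\ldots,w_b\in(3,5)$ and a real functional
$\Lambda(\xi)=\sum\Lambda_i\xi(w_i)$ such that evaluation at the $w_i$ is
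injective on $\mathcal W$, the functional $\Lambda$ vanishes on $\mathcal W$, and
$$
\Lambda\Big(\frac1{x^2(x-\zeta)}\Big)>0\qquad\text{for all }\zeta\in[-1,1].
$$
\end{lemma}

\begin{proof}
An element $\xi\in\mathcal W$ is the sum of a Laurent polynomial and $Q(Z)/Z'$,
where $Q$ is a polynomial of degree at most two. Its residue at a critical point
$c$ of $Z$ is $Q(Z(c))/Z''(c)$. Suppose that all these residues are nonnegative.
Then $Q(e_1),Q(e_3)\geq0$ and $Q(e_2),Q(e_4)\leq0$. So all terms in the identity
$$
\sum_i\frac{Q(e_i)}{\prod_{j\neq i}(e_i-e_j)}=0
$$
have the same sign, and $Q=0$. Taking $\xi=0$, this proves independence.

For a probability measure $\varpi$ on $[-1,1]$, put
$\xi_\varpi=x^{-2}\int d\varpi(\zeta)/(x-\zeta)$. Suppose that
$\xi_\varpi\in\mathcal W$. After analytic continuation, its residue at $c$ is
$\lim_{y\to0}iy\,\xi_\varpi(c+iy)=\varpi(\{c\})/c^2\geq0$. Hence $Q=0$, and
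$x^2\xi_\varpi$ is a polynomial. This is impossible, because
$x^2\xi_\varpi\sim1/x$ at infinity.

In the topology of pointwise convergence on $(3,5)$, the $\xi_\varpi$ form a
compact convex set, and the continuous functionals are the finite combinations
of evaluations. The Hahn--Banach theorem now gives $\Lambda$. Adding points with
$\Lambda_i=0$ makes evaluation injective on $\mathcal W$.
\end{proof}

Choose three more points of $(3,5)$. For $h\in\mathcal H^k$ near $\id$, the
\textit{inputs} are the $kb$ values $Z(h_a(w_i))$ and the three values of
$Z\circ h_1$ at the additional points. The last three are called the
\textit{references}. The \textit{normalized coordinate} on $\PP^1$ is the one in
which the references are $0,1,\infty$. Let $Y(h)\in\R^{kb}$ list the normalized
coordinates of the other inputs, translated so that $Y(\id)=0$.

If $dY(\xi)=0$, then there is one $Q$ of degree at most two such that every
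$\xi_a$ agrees with $Q(Z)/Z'$ at the $w_i$. By Lemma \ref{lem-pos}, $dY$ is
therefore injective on $\langle1,x,x^2,1/x,1/x^2\rangle^k$. Choose linear forms
$L_1,\ldots,L_{3k}$ on $\R^{kb}$ such that the $L_j\circ dY$ are independent on
$\langle1,x,x^2\rangle^k$. For $h$ near $\id$, there are unique M\"obius
transformations $M_1,\ldots,M_k$ near the identity such that
$$
\widehat Y(h):=Y(h_1\circ M_1,\ldots,h_k\circ M_k)
$$
is annihilated by all the $L_j$. The differential $d\widehat Y$ at $\id$ is
injective on $\langle1/x,1/x^2\rangle^k$, and $\sum_a\Lambda(\xi_a)$ vanishes on
its kernel.

For any $\Phi$, let $\tau(\Phi)\in\R^e$ consist of the $2$--jet of $\Phi(h_\bq)$
at $0$ and the $k$ numbers $\partial_\zeta R_a(0,0)=-D_a\Phi(\id)[1/x^2]$. This is
linear in $\Phi$. By \eqref{e-hq}, $\tau(\Phi)=0$ implies $R_a(0,0)=0$. So
admissibility is an open condition among the $\Phi$ with $\tau(\Phi)=0$, for
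uniform convergence on a neighborhood of $\id$ in $\mathcal H^k_\C$.

\begin{lemma}\label{lem-jet}
There are real polynomials $F^0,\ldots,F^e$ on $\R^{kb}$ such that
$F^0\circ\widehat Y$ is admissible, and $F_t:=F^0+\sum t_iF^i$ satisfies
$\tau(F_t\circ\widehat Y)=t$ for $t\in\R^e$. These properties depend only on the
$3$--jets of the $F^i$ at $0$.
\end{lemma}

\begin{proof}
Choose linear forms $Q_a,Q_a'$ whose compositions with $d\widehat Y$ are dual to
the basis of $\langle1/x,1/x^2\rangle^k$ given by $1/x$ and $1/x^2$ in each
variable. The functions $Q_a(\widehat Y(h_\bq))=-4q_a+O(|\bq|^2)$ are local
coordinates. So polynomials in the $Q_a$ realize every $3$--jet in $\bq$, and they
contribute nothing to the last $k$ entries of $\tau$. The $Q_a'$ realize those
entries. Hence $F\mapsto\tau(F\circ\widehat Y)$ is surjective, which gives
$F^1,\ldots,F^e$.

Take a linear form $L$ with $L(d\widehat Y(\xi))=-\sum\Lambda(\xi_a)$. As
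$\Lambda(1/x)=0$, we have $L(\widehat Y(h_\bq))=O(|\bq|^2)$. Adding to $L$
quadratic and cubic terms in the $Q_a$, we get $F^0$ with
$F^0(\widehat Y(h_\bq))=-\sum q_a^3+O(|\bq|^4)$. For $F^0\circ\widehat Y$,
$$
R_a(0,\zeta)=\Lambda\Big(\frac1{x-\zeta}\Big)
=\zeta^2\Lambda\Big(\frac1{x^2(x-\zeta)}\Big),
$$
so this function is admissible.
\end{proof}

A \textit{circuit} is a finite list of $\PP^1$--valued functions of the inputs,
called \textit{registers}. The list begins with the inputs. Each later register
is produced by a \textit{gate}, which consists of a number
$\lambda\in\R\setminus\{0,1\}$ and three earlier registers taking distinct values
at $h=\id$. The new register is $M(\lambda)$, where $M$ is the M\"obius
transformation sending $0,1,\infty$ to the three earlier registers. A function of
$Y$, finite at $0$, is \textit{computable} if it is the normalized coordinate of a
register in some circuit.

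\begin{lemma}\label{lem-circ}
Linear forms are computable, and every $3$--jet at $0$ is that of a computable
function. If $F^0,\ldots,F^e$ are computable, then for small $t$ the function
$F_t$ is computed by a fixed circuit whose numbers $\lambda$ depend continuously
on $t$.
\end{lemma}

\begin{proof}
The triple $(0,1,\infty)$ gives the constants. The triple $(F,G,\infty)$ gives
$(1-\lambda)F+\lambda G$ when $F(0)\neq G(0)$. Two such gates, with constants in
place of $G$, give $\alpha F+\beta$ for any $\alpha\neq0$. Indeed, write $\alpha$
as a product of two numbers different from $1$, and choose the value at $0$ of
the intermediate function generically; this determines the two constants. For
$\alpha,\alpha'\neq0$, the function $\alpha F+\alpha'G$ is the average of
$2\alpha F+\beta$ and $2\alpha'G-\beta$, with $\beta$ generic. These constructions
persist under small changes of the coefficients. So the computable functions
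form a vector space containing the affine functions, and the last assertion
follows from
$$
F_t=\Big(F^0-\sum_{i\geq1}F^i\Big)+\sum_{i\geq1}(1+t_i)F^i .
$$

The triple $(0,1,F)$ with $\lambda=2$ gives $2-2/(F+1)$. Hence $1/(3+\alpha G)$ is
computable for every linear form $G$ and every $\alpha\in\R$. The $3$--jets of
these functions span those of all powers of linear forms, and hence all
$3$--jets.
\end{proof}

Replace the $F^i$ in Lemma \ref{lem-jet} by computable functions with the same
$3$--jets. Fix one circuit computing $L_1,\ldots,L_{3k}$ and $F_t$. Nothing so far
changes if $P$ is composed with a real M\"obius transformation. We now fix $P$
such that $\infty\notin I$ and no register takes the value $\infty$, in the
coordinate given by $P$, at $(h,t)=(\id,0)$.

Construct a connected real nodal curve $C_{0,t}$ from copies $C_v$ of $\PP^1$.
There are $k$ \textit{main lines} with coordinate $x$, one line for each register,
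and one line for each gate. They are joined at distinct real points as follows:
\begin{itemize}
\item the line of an input is joined to the point of the main line at which that
input is evaluated,
\item the points $0,1,\infty,\lambda$ of the line of a gate are joined to the lines
of its four registers, and
\item the lines of the registers computing $L_1,\ldots,L_{3k},F_t$ are joined to
the line of the reference $0$.
\end{itemize}
The node added for $F_t$ in the third step is called the \textit{last node}.

Let $M_v$ be an unknown real M\"obius transformation on each main line and gate
line, and an unknown real constant on each register line. Put
$\Theta_v=Z\circ h_a$ for the $a$-th main line, and let $\Theta_v$ be the identity
otherwise. At a node joining $p\in C_v$ to $p'\in C_{v'}$ consider the equation
\begin{equation}\label{e-node}
\Theta_v(M_v(p))=\Theta_{v'}(M_{v'}(p')).
\end{equation}
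The nodes of the first two kinds determine the registers and gates, one after
another, from the $M_v$ on the main lines. The nodes for the $L_j$ then determine
the latter, as in the definition of $\widehat Y$. So the equations \eqref{e-node}
at all nodes but the last have a nondegenerate solution at $(h,t)=(\id,0)$. The
remaining equation is $F_t(\widehat Y(h))=0$.

\begin{proposition}\label{prop-curve}
There exist an admissible $\Phi$, an integer $d$, a connected smooth real
projective curve $C$ with $C(\R)$ nonempty and connected, and disjoint real
holomorphic copies $U_1,\ldots,U_k\subset C$ of the disk $\{|x|<5/2\}$, with the
following property. For large $N$ and $n_a$ as in \eqref{e-N}, there is a
continuous family of real morphisms
$$
\psi_m:C\longrightarrow\PP^1,\qquad m\in\mathcal Z,
$$
of degree $d+\sum n_a$ such that:
\begin{enumerate}
\item On $U_a$ we have $\psi_m=Z_{n_a,m^a}\circ g_a$, where $g_a$ is real and
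univalent, depends continuously on $m$, and satisfies $|g_a(x)-x|<1/10$.
\item If a sequence of real morphisms converges to $\psi_m$, then from some point
on its terms are of the form $\psi_{m'}$, with $m'\to m$ in $\mathcal Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Smoothing the nodes.} On each line use a real coordinate $x$ in which the
nodes are finite. For a branch $\beta$ of a node, at $p_\beta\in C_v$, put
$z_\beta=\pm(x-p_\beta)/r_0$, and let $\beta'$ be the other branch. Choose $r_0$ so
small that the disks $|z_\beta|\leq4$ are disjoint, contain no pole of
$\Theta_v\circ M_v$ for the above solution, and on the main lines lie in the
interior of $B$. For $0<s<1$, let $C_v(s)\subset C_v$ be the set where all
$|z_\beta|>s$. Glue these sets along the annuli $s<|z_\beta|<1$ by
$z_\beta z_{\beta'}=s$. This gives a connected smooth real curve $C_{s,t}$.

Choose the signs in the $z_\beta$ so that the number of circles in $C_{s,t}(\R)$
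is minimal. Then there is only one circle. Indeed, $C_{0,t}(\R)$ is connected, so
otherwise two different circles would pass near some node, and changing one sign
at that node would merge them.

\textit{The gluing equations.} Let $\mathcal A$ be the space of real power series
without constant term and with absolutely summable coefficients. For
$0\leq s<1$, let $\mathcal A_s=\R\oplus\mathcal A\oplus\mathcal A$ be the space of
expressions $a_0+a(z)+a'(z')$, with the $\ell^1$ norm and with multiplication
defined by $zz'=s$. It is a Banach algebra. Its product differs from that of
$\mathcal A_0$ by a bilinear map of norm at most $s$. For $s>0$, its elements are
Laurent series on $s\leq|z|\leq1$.

Take further unknowns $\pi_\beta\in\mathcal A$, and put
\begin{equation}\label{e-g}
g_v=M_v+\sum_{p_\beta\in C_v}\pi_\beta(s/z_\beta).
\end{equation}
At the branch $\beta$ we regard $g_v$ as an element of $\mathcal A_s$: it is the
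sum of $\pi_\beta(z_{\beta'})$ and the Taylor series in $z_\beta$ of the other
terms. The terms from the other branches have norm $O(s)$, and we set them to
zero for $s=0$. On a main line, for $M_v$ near the identity and small $\pi_\beta$,
we have $\|g_v-p_\beta\|<2r_0$. So $\Theta_v(g_v)$ is defined by the Taylor series
of $\Theta_v$ at $p_\beta$. At each node consider the equation
\begin{equation}\label{e-glue}
\Theta_v(g_v)=\Theta_{v'}(g_{v'})\qquad\text{in }\mathcal A_s .
\end{equation}

For $s=0$, the constant term of \eqref{e-glue} is \eqref{e-node}. Every node has a
register line on one side, say $C_{v'}$. The nonconstant terms then say that
$\pi_\beta=0$ and that $\pi_{\beta'}$ is the nonconstant part of
$\Theta_v\circ M_v$. Their derivative in $(\pi_\beta,\pi_{\beta'})$ is invertible,
because $Z$ has no critical point in $B$. Omit the constant term at the last node.
The remaining system has, at $(h,s,t)=(\id,0,0)$, a solution at which the
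derivative in $(M,\pi)$ is block triangular and invertible.

Both sides of \eqref{e-glue} are holomorphic in $(h,M,\pi)$ on a fixed complex
neighborhood of this solution. In the supremum norm there, they are continuous
in $t$ and converge as $s\to0$, uniformly in $t$. By the implicit function theorem,
for small $s,t$ and for $h$ in a fixed neighborhood of $\id$, the remaining system
has a unique solution in a fixed neighborhood. The solution is holomorphic in
$h$, and it has the same continuity in $(s,t)$.

Let $\Phi_{s,t}(h)$ be the difference of the two constant terms at the last node,
measured in the coordinate in which the constants $M_v$ of the references are
$0,1,\infty$. It vanishes exactly when the omitted equation holds, and
$\Phi_{0,t}=F_t\circ\widehat Y$. By Lemma \ref{lem-jet} and the Cauchy estimates,
the continuous map
$$
t\longmapsto t-\tau(\Phi_{s,t})
$$
tends to zero uniformly on a small closed ball as $s\to0$. Brouwer's theorem gives
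fixed points $t(s)\to0$. Then $\tau(\Phi_{s,t(s)})=0$ and
$\Phi_{s,t(s)}\to F^0\circ\widehat Y$, so $\Phi_{s,t(s)}$ is admissible for small
$s$. Fix a sufficiently small $s>0$, and put $C=C_{s,t(s)}$ and
$\Phi=\Phi_{s,t(s)}$. These are independent of the $n_a$.

\textit{The morphisms.} As $N\to\infty$, we have $h(m)\to\id$ uniformly on
$\mathcal B$. For $m\in\mathcal Z$, take the solution with $h=h(m)$. Define
$\psi_m$ to be $Z_{n_a,m^a}\circ g_a$ on the $a$-th main piece $C_a(s)$, and $g_v$
on every other piece. These agree on the annuli by \eqref{e-glue} and Lemma
\ref{lem-qc}.

The map $g_a$ is close to the identity outside the disks $|z_\beta|<1$, which gives
(1). It sends each annulus into $|z_\beta|<2$. So it takes every value outside the
disks $|z_\beta|<2$ exactly once. All poles and critical points of $Z_{n_a,m^a}$
are such values. Thus $\psi_m$ has $n_a$ poles on $C_a(s)$, one on each gate
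piece, and no others. Let $d$ be the number of gates.

To prove (2), let real morphisms $\psi'$ tend to $\psi_m$. The critical points of
$\psi_m$ in $U_a$ are real and simple, so they persist as real critical points of
$\psi'$. Their values define $m'\to m$ in $\mathcal B$ such that
$Z_{n_a,m'^a}$ has the same corresponding critical values.

There is a unique holomorphic map $g_a'$ close to $g_a$, on a neighborhood of the
closure of $C_a(s)$ in $C$, with $Z_{n_a,m'^a}\circ g_a'=\psi'$. Away from the
above critical points this follows by local inversion, which also extends $g_a$
across the boundary circles. Near such a point, both $\psi'$ and $Z_{n_a,m'^a}$
have the form $w^2+\text{constant}$, with the same constant, in local coordinates
that vary continuously. Exactly one of the two local lifts $w\mapsto\pm w$ is close
to $g_a$. By uniqueness $g_a'$ is real. On the other pieces put $g_v'=\psi'$.

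Subtract from $g_v'$ the principal parts of its Laurent expansions in the
$z_\beta$. What remains is a rational function with the same poles as $g'_v$.
Thus $g_v'$ has the form \eqref{e-g}. The resulting $(M',\pi')$ tend to $(M,\pi)$
in norm, because the convergence is uniform on neighborhoods of the closed
annuli. They satisfy all of \eqref{e-glue} for $h=h(m')$. By uniqueness,
$\Phi(h(m'))=0$ and $\psi'=\psi_{m'}$.
\end{proof}

\section{Real bundles on a product of curves}\label{sec4}

Take $C$ and $\Phi$ from Proposition \ref{prop-curve}, and $\delta$ from
Proposition \ref{prop-trap}. Let $g$ be the genus of $C$. Put $X=C\times A$, with
projection $p:X\to C$ and fiber class $F$, and put $S=C\times\{o\}$, where $o$ is
the origin of $A$. Define
$$
n=d+\sum n_a,\qquad H=S+(g+1)F,\qquad H_n=S+nF .
$$
The polarization $H_n$ is auxiliary. We assume throughout that $N$ is large.

We use the following consequences of the construction of the moduli space as a
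quotient of an open part of a Quot scheme \cite[Chapter 4]{HL}. A convergent
sequence in the moduli space has a subsequence that lifts to a convergent
sequence in that open part. Over the stable locus the quotient is a principal
${\rm PGL}$--bundle defined over $\R$. So the stable sheaves admitting a real
structure form an open and closed set of real points of the stable locus, and
this set carries local real universal families. The real structure on a stable
sheaf is unique up to isomorphism.

Let $\mathcal P$ be the real Poincar\'e line bundle on $J\times A$. A semistable
rank two bundle on $A$ with trivial determinant has associated graded bundle
$\mathcal P_u\oplus\mathcal P_{-u}$ \cite{At}, and $P(u)$ varies holomorphically in
families. Let $E$ be a torsionfree rank two sheaf on $X$ whose determinant comes
from $C$, and write $E_y=E|_{p^{-1}(y)}$. If $E_y$ is a semistable bundle for
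general $y$, then we obtain a morphism $\psi_E:C\to\PP^1$.

For general $u$ we have $p_*(E\otimes\mathcal P_u)=0$, and Riemann--Roch gives
\begin{equation}\label{e-len}
{\rm length}\ R^1p_*(E\otimes\mathcal P_u)=c_2(E).
\end{equation}

\begin{lemma}\label{lem-sub}
Let $E$ be torsionfree of rank two, with trivial determinant and $c_2=n$.
\begin{enumerate}
\item If $E$ is $H_n$--semistable, then its general fiber $E_y$ is semistable.
\item Suppose that the general fiber is semistable and that $\psi_E=\psi_m$ with
$m\in\mathcal Z$. Then $E$ is locally free, all $E_y$ are semistable, every
saturated rank one subsheaf $L$ satisfies $L\cdot F\leq-1$, and $E$ is
$H_n$--stable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the first Chern class of a saturated rank one subsheaf. Then
$-n\leq L^2$, and $L^2\leq2(L\cdot F)(L\cdot S)$ by the Hodge index theorem. Hence
$L\cdot H_n$ has the sign of $L\cdot F$ whenever the latter is nonzero. Applied to
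the relative maximal destabilizing subsheaf, this proves (1).

In (2), the support of the sheaf in \eqref{e-len} contains the $n$ distinct points
of $\psi_E^{-1}(P(u))$, over which the fibers are semistable. It also contains
every $y$ for which $E_y$ has torsion or is unstable. So there is no such $y$. In
particular, $L\cdot F\leq0$. If $L\cdot F=0$, then $L$ defines a lift $C\to J$ of
$\psi_m$. But $\psi_m$ takes the branch value $P(0)$ with multiplicity one
somewhere in $U_1$, as $Z_{n_1}$ does at $x_{n_1}(0)$. Therefore,
$L\cdot F\leq-1$ and $L\cdot H_n<0$.
\end{proof}

Let $E$ be a real bundle with semistable fibers and determinant coming from $C$.
Let $y\in C(\R)$ be a point with $\psi_E(y)\in{\rm int}(I)$. Then
$$
E_y=\mathcal P_u\oplus\mathcal P_{-u}
$$
for a unique $u\in(0,T/2)+\{0,\pi i\}$, and the real structure interchanges the
two summands. The real plane in the fiber of $E$ at $(y,o)$ therefore projects
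isomorphically onto the complex line $(\mathcal P_u)_o$. This orients the plane.
The orientation varies continuously with $y$ and in real families of bundles.

For $m\in\mathcal Z$ we have embeddings
$$
\gamma_a=g_a^{-1}\circ f_{m^a}:[-2,2]\longrightarrow C(\R)\cap U_a
$$
which depend continuously on $m$ and satisfy
$\psi_m\circ\gamma_a=\widetilde Z_{m^a}$.

\begin{definition}\label{def-alt}
A real bundle $E$ with semistable fibers and $\psi_E=\psi_m$ is {\em alternating
for} $m$ if, for every $a$ and every $c\in\Sigma_{n_a}$, the orientations at the two
ends of the arc $\gamma_a(I_c)$ are opposite when compared along this arc.

Let $\cN=\cN(n_1,\ldots,n_k)$ be the set of isomorphism classes of real rank two
bundles with trivial determinant and $c_2=n$ that are alternating for some
$m\in\mathcal Z$.
\end{definition}

By Lemma \ref{lem-sub}, we may regard $\cN$ as a subset of $M_{H_n}(n)(\R)$.

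\begin{lemma}\label{lem-comp}
The set $\cN$ is open in $M_{H_n}(n)(\R)$. If members of $\cN$ converge in a flat
family to a torsionfree sheaf $E$ with semistable general fiber, then $E\in\cN$.
Consequently, $\cN$ is compact.
\end{lemma}

\begin{proof}
Let $E\in\cN$ be alternating for $m$. Nearby real points $E'$ are real bundles with
semistable fibers, and $\psi_{E'}$ is close to $\psi_m$. By Proposition
\ref{prop-curve}(2), $\psi_{E'}=\psi_{m'}$ with $m'$ close to $m$. By continuity,
$E'$ is alternating for $m'$. So $\cN$ is open.

Next we note that $m\in\mathcal K$. Indeed, $\psi_m$ has exactly one critical point
on $\gamma_a(I_c)$. If $m_c<0$, then \eqref{e-over} shows that this whole arc is
mapped to ${\rm int}(I)$. The orientation is then defined and continuous along
the arc, which contradicts Definition \ref{def-alt}.

Now let $E_i\to E$ as in the statement, with $E_i$ alternating for
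$m_i\in\mathcal K$. By Proposition \ref{prop-trap} we may assume that
$m_i\to m\in\mathcal K$. Then $\psi_E=\psi_m$ at the general point of $C$, hence
everywhere. By Lemma \ref{lem-sub}(2), $E$ is an $H_n$--stable bundle with
semistable fibers. So it is real, and by continuity it is alternating for $m$.
In view of Lemma \ref{lem-sub}(1), this also shows that $\cN$ is closed in the
compact space $M_{H_n}(n)(\R)$.
\end{proof}

\begin{proposition}\label{prop-H}
Every $E\in\cN$ is stable for $H$, and $\cN$ is a union of connected components of
$M_H(n)(\R)$.
\end{proposition}

\begin{proof}
Let $L\subset E$ be a real saturated subsheaf of rank one. It gives a real
extension
$$
0\longrightarrow L\longrightarrow E\longrightarrow L^{-1}\otimes\mathcal I_W
\longrightarrow0
$$
with $W$ finite; let $v$ be its class. We claim that $L\cdot S\leq g$.

Suppose not. Choose two real fibers $F_1,F_2$ disjoint from $W$. The line bundle
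$L^{-2}\otimes K_X(F_1+F_2)$ has degree $2g-2L\cdot S<0$ on every curve
$C\times\{z\}$, so it has no nonzero section. By Serre duality,
${\rm Ext}^2(L^{-1}\otimes\mathcal I_W,L(-F_1-F_2))=0$. Hence
$$
{\rm Ext}^1(L^{-1}\otimes\mathcal I_W,L)\longrightarrow
H^1(F_1,L^2)\oplus H^1(F_2,L^2)
$$
is surjective. Take a real class $v'$ that agrees with $v$ on $F_1$ and vanishes on
$F_2$. The extensions $E_t$ with classes $(1-t)v+tv'$ are real and torsionfree, and
they are semistable on $F_1$. By Lemma \ref{lem-comp}, the set of $t\in[0,1]$ with
$E_t\in\cN$ is open and closed. So $E_1\in\cN$. But $E_1$ restricts to
$L\oplus L^{-1}$ on $F_2$, which is unstable. This proves the claim. It follows
that $L\cdot H\leq g-(g+1)<0$.

If a saturated rank one subsheaf $L$ is not real, let $L'$ be its conjugate. The
determinant of $L\oplus L'\to E$ vanishes on an effective divisor, which is nonzero
because $L\cdot F<0$. Hence $2L\cdot H<0$. Thus $E$ is stable for $H$.

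The bundles stable for both $H$ and $H_n$ form an open subscheme of each moduli
space. The set $\cN$ is compact and open in its real locus. Therefore, it is open
and closed in $M_H(n)(\R)$.
\end{proof}

\begin{proposition}\label{prop-ex}
The set $\cN$ contains a bundle $E$ with $H^2(X,{\rm End}_0E)=0$.
\end{proposition}

\begin{proof}
Take $m\in\mathcal K$ with all $m_c>0$. The direct image of $\mathcal P$ under
$P\times\id_A$ is a real rank two bundle on $\PP^1\times A$. Let $E$ be its
pullback by $\psi_m\times\id_A$. It has semistable fibers, its determinant comes
from $C$, and $\psi_E=\psi_m$. The first direct image of
$\mathcal P\otimes\mathcal P_u$ on $J$ has length one, so $c_2(E)=n$ by
\eqref{e-len}.

If $y\in C(\R)$ and $\psi_m(y)\notin I$, then $E_y$ is a sum of two real line
bundles of degree zero. Replace $E$ by the kernel of its map onto one of them. The
new bundle is real and has semistable fibers. It has the same $\psi_E$, and by
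\eqref{e-len} the same $c_2$. The determinant of its inclusion into the old bundle
has a simple zero along $p^{-1}(y)$. So this modification reverses the comparison
of orientations across $y$.

By \eqref{e-over} we may modify at any of the points $\gamma_a(c)$. In this way we
make $E$ alternating. Modifying at $\gamma_1(2)$ if necessary, we arrange that
$\det E$ comes from a real line bundle of even degree. Since $C(\R)$ is nonempty
and connected, the compact group ${\rm Pic}^0(C)(\R)$ is connected \cite{GH}, and
hence divisible. So after tensoring $E$ with a real line bundle from $C$, its
determinant is trivial. Now $E\in\cN$.

Suppose that $0\neq\varphi\in H^0(X,{\rm End}_0E\otimes K_X)$, where $K_X=p^*K_C$.
On a general fiber, $\varphi$ acts on $\mathcal P_{\pm u}$ by nonzero eigenvalues
$\pm w$. Thus $w^2$ is a nonzero section of $K_C^2$. Around a point where $\psi_m$
takes a value $e_i$ with multiplicity one, the two summands are interchanged, so
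$w^2$ vanishes at that point. Each arc $\gamma_a(I_c)$ contains two such points.
For large $N$ this gives more than $4g-4$ zeros, which is impossible. Serre duality
completes the proof.
\end{proof}

It remains to count the topological types.

\begin{lemma}\label{lem-top}
On a connected smooth real projective surface, the topological type of a real rank
two bundle with given real determinant is determined by $c_2$ and by the Euler
class of its real part over the real locus, with coefficients twisted by the
determinant.
\end{lemma}

\begin{proof}
The Euler class classifies plane bundles with given determinant on a closed
surface. So two bundles with the same invariants are isomorphic over $X(\R)$,
compatibly with the determinants. Take an invariant triangulation of $X$. The cells
outside $X(\R)$ are permuted freely, and ${\rm SL}(2,\C)$ is $2$--connected. So the
isomorphism extends equivariantly over the $3$--skeleton. Conjugation acts
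trivially on $\pi_3({\rm SL}(2,\C))$, and $X/\sigma_X$ is a closed oriented
four-manifold. The last obstruction therefore lies in
$H^4(X/\sigma_X,X(\R);\mathbb Z)=\mathbb Z$. Up to sign, twice this obstruction is
the difference of the second Chern numbers, so it vanishes.
\end{proof}

\begin{lemma}\label{lem-count}
For given $n$, the bundles in all the sets $\cN(n_1,\ldots,n_k)$ together have at
most $(6n+4g+1)^2$ topological types.
\end{lemma}

\begin{proof}
Let $E\in\cN$. The bundle $E(S+(n+g)F)$ has positive Euler characteristic, and its
$R^1p_*$ vanishes. So it has a nonzero real section. Let $L\subset E$ be the
saturated subsheaf that this section defines. Since $L\cdot F\leq-1$, the divisor
on which the section vanishes is vertical. Hence $L^2\leq2(n+g)$, and the real
section of $E\otimes L^{-1}$ has a finite zero scheme of length
$n+L^2\leq3n+2g$.

The index of a real zero is bounded in absolute value by its multiplicity.
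Tensoring with a real line bundle does not change the Euler number of an oriented
plane bundle. So the Euler numbers of $E$ on the two tori forming $X(\R)$ are at
most $3n+2g$ in absolute value. Now apply Lemma \ref{lem-top}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $k=\ell+4$. For large $n$ put $N=\lfloor6n/(7k)\rfloor$. The number of tuples
satisfying \eqref{e-N} and $d+\sum n_a=n$ is at least a positive constant times
$n^{k-1}$. The corresponding sets $\cN$ are disjoint, because $\psi_E$ has exactly
$2n_a-2$ critical points in $U_a$. By Propositions \ref{prop-H} and \ref{prop-ex},
each of them contains a component of $M_H(n)(\R)$ that consists of stable real
bundles and has an unobstructed point. At that point the dimension is
$4n-3\chi(\cO_X)=4n$. The topological type is constant on each component. By Lemma
\ref{lem-count}, some type occurs for at least a positive constant times
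$n^{k-3}=n^{\ell+1}$ of these components.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Take the common topological type in Theorem \ref{thm1}. By \cite[Theorem
1.2]{BGH1}, each of the $n^\ell$ components gives invariant Einstein--Hermitian
connections on this $C^\infty$ real bundle. Without the involution, the irreducible
Einstein--Hermitian connections modulo gauge form an open subset of a Hausdorff
moduli space, and this subset is homeomorphic to the moduli space of stable
bundles \cite[Chapter 6]{DK}. Each of our components is compact, and is open in the
real locus. So their inverse images in the moduli space of invariant connections
are nonempty, disjoint, open and closed.
\end{proof}

\section{Real bundles on blow-ups}\label{sec5}

Let $X_0$ be as in Theorem \ref{thm2}, and let $\eta$ be a nonzero real holomorphic
two-form on it. Blow up $k=\ell+3$ points of one component of $X_0(\R)$ at which
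$\eta$ does not vanish. Let $\Delta=\sum\Delta_i$ be the exceptional divisor of the
resulting surface $X$. We regard $\eta$ as a section of $K_X(-\Delta)$; as such it
has no zero on $\Delta$. Let $H_0$ be the pullback of a real ample class, choose
$j$ with $jH_0-\Delta$ ample, and put $H=(j+k)H_0-\Delta$. Then $\Delta\cdot H=k$,
while every non-exceptional irreducible curve has degree greater than $k$.

Let $\mathcal M$ be the moduli space in Theorem \ref{thm2}, and let
$\mathcal S\subset\mathcal M$ be the closed subset where $h^0(E)\geq2$. Take
$E\in\mathcal S$. By stability, two independent real sections are generically
independent. Their exterior product then vanishes exactly on $\Delta$, and to first
order. Hence $\cO^2\subset E\subset\cO(\Delta)^2$, and there is an exact sequence
\begin{equation}\label{e-bl}
0\longrightarrow E\longrightarrow\cO(\Delta)^2
\xrightarrow{\ (A_i,B_i)\ }\bigoplus_i\cO_{\Delta_i}(n_i-1)\longrightarrow0,
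\end{equation}
where $A_i,B_i$ are coprime real binary forms of degree $n_i$. Riemann--Roch gives
$\sum n_i=n$. We have $h^0(E)=2$, so the sequence \eqref{e-bl} varies continuously
on $\mathcal S$, and the $n_i$ are locally constant.

Conversely, \eqref{e-bl} defines a stable bundle if all $n_i\geq1$. Indeed, an
invertible subsheaf has the form $\cO(\Delta-D)$ with $D$ effective. If $D$ has a
non-exceptional component, then the degree is negative. Otherwise the subsheaf is
generically spanned by a constant vector. This vector is not in the kernel of any
$(A_i,B_i)$, so $D\geq\Delta$, and the degree is at most $0<k/2$.

Using $\bigwedge^2E=\cO(\Delta)$, define a symmetric form on $H^1(X,E)$ by
$$
Q(a,a')=\int_X\eta\,(a\wedge a').
$$
It is real on real classes.

\begin{lemma}\label{lem-Q}
The form $Q$ is nondegenerate for every $E\in\mathcal S$. For any positive
$n_1,\ldots,n_k$, the forms $A_i,B_i$ can be chosen so that $Q$ is definite on real
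classes.
\end{lemma}

\begin{proof}
As $H^1(X,\cO(\Delta))=0$, the sequence \eqref{e-bl} identifies $H^1(X,E)$ with
$\bigoplus_iH^0(\cO_{\Delta_i}(n_i-1))$. The quotient of \eqref{e-bl} by $\cO^2$ is
the sum of the Koszul sequences
$$
0\longrightarrow\cO_{\Delta_i}(-n_i-1)\longrightarrow\cO_{\Delta_i}(-1)^2
\longrightarrow\cO_{\Delta_i}(n_i-1)\longrightarrow0 .
$$
Their connecting maps $\partial_i:H^0\to H^1$ are isomorphisms. By the
compatibility of cup products with connecting maps, $Q$ is the orthogonal sum of
the forms $\kappa_i\langle f_1,\partial_if_2\rangle$. Here the bracket is Serre
duality on $\Delta_i$, and the nonzero constant $\kappa_i$ comes from
$\eta|_{\Delta_i}$. So $Q$ is nondegenerate.

The class $\partial_if_2$ is represented by the \v Cech cocycle $f_2/(A_iB_i)$. In
an affine coordinate, take $A_i$ with $n_i$ simple real roots and $B_i=\pm A_i'$.
Up to a nonzero real constant independent of this sign, the $i$-th summand is
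$$
\pm\sum_{A_i(z)=0}\frac{f_1(z)f_2(z)}{A_i'(z)^2}.
$$
The signs can be chosen to make all summands positive definite.
\end{proof}

\begin{lemma}\label{lem-open}
If $Q$ is definite at $E\in\mathcal S$, then $\mathcal S$ contains a neighborhood
of $E$ in $\mathcal M$.
\end{lemma}

\begin{proof}
Represent nearby bundles by real integrable operators
$\overline\partial_t\to\overline\partial_0$ that induce the same operator on the
determinant. Fix invariant metrics, and let $\Pi$ be the $L^2$ projection of
$(0,1)$--forms onto the image of $\overline\partial_0$. Since
$\Pi\overline\partial_0$ maps onto this image, each real $s\in H^0(X,E)$ is a limit
of real sections $s_t$ with $\Pi\overline\partial_ts_t=0$.

Write $a=\overline\partial_ts_t=w+a'$, where $w$ is harmonic and $a'$ is in the
image of $\overline\partial_0^*$. From $\overline\partial_ta=0$ we get
$\overline\partial_0a'=(\overline\partial_0-\overline\partial_t)a$. Hence
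$\|a'\|\leq\epsilon_t\|w\|$, with $\epsilon_t\to0$. On the other hand,
$a\wedge a=\overline\partial(s_t\wedge a)$, so $\int_X\eta\,(a\wedge a)=0$ by
Stokes' theorem. It follows that $Q(w,w)=O(\epsilon_t)\|w\|^2$. As $Q$ is definite,
$w=0$ for small $t$, and then $a=0$. So both sections of $E$ persist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
On $\mathcal S$ the form $Q$ is nondegenerate and varies continuously, so the locus
where it is definite is open and closed in $\mathcal S$. By Lemma \ref{lem-open},
this locus is open and closed in $\mathcal M$. The $n_i$ are locally constant on it,
and all positive values with sum $n$ occur by Lemma \ref{lem-Q}. This gives at least
$\binom{n-1}{k-1}$ components of $\mathcal M$.

A nonzero real section of such a bundle has a zero scheme of length $n$ supported
on $\Delta$. So the Euler class of the real part vanishes on all components of
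$X(\R)$ but one, and on that component it takes at most $2n+1$ values. By Lemma
\ref{lem-top}, at least $\binom{n-1}{\ell+2}/(2n+1)$ of the components have the same
topological type. This exceeds $n^\ell$ for large $n$.
\end{proof}

\begin{thebibliography}{BHMM}

\bibitem[Ak]{Ak} N. I. Akhiezer, \textit{Elements of the theory of elliptic
functions}, American Mathematical Society, 1990.

\bibitem[AIM]{AIM} K. Astala, T. Iwaniec and G. Martin, \textit{Elliptic partial
differential equations and quasiconformal mappings in the plane}, Princeton
University Press, 2009.

\bibitem[At]{At} M. F. Atiyah, Vector bundles over an elliptic curve,
\textit{Proc. London Math. Soc.} \textbf{7} (1957).

\bibitem[AJ]{AJ} M. F. Atiyah and J. D. S. Jones, Topological aspects of
Yang--Mills theory, \textit{Comm. Math. Phys.} \textbf{61} (1978).

\bibitem[BGH1]{BGH1} I. Biswas, O. Garc\'{\i}a-Prada and J. Hurtubise, Pseudo-real
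principal Higgs bundles on compact K\"ahler manifolds, \textit{Ann. Inst. Fourier}
\textbf{64} (2014).

\bibitem[BGH2]{BGH2} I. Biswas, O. Garc\'{\i}a-Prada and J. Hurtubise, Pseudo-real
principal $G$--bundles over a real curve, arXiv:1502.00563.

\bibitem[BHH]{BHH} I. Biswas, J. Huisman and J. Hurtubise, The moduli space of
stable vector bundles over a real algebraic curve, \textit{Math. Ann.}
\textbf{347} (2010).

\bibitem[BHMM]{BHMM} C. P. Boyer, J. C. Hurtubise, B. M. Mann and R. J. Milgram, The
topology of instanton moduli spaces, I: The Atiyah--Jones conjecture,
\textit{Ann. of Math.} \textbf{137} (1993).

\bibitem[DK]{DK} S. K. Donaldson and P. B. Kronheimer, \textit{The geometry of
four-manifolds}, Oxford University Press, 1990.

\bibitem[Fr]{Fr} R. Friedman, Rank two vector bundles over regular elliptic
surfaces, \textit{Invent. Math.} \textbf{96} (1989).

\bibitem[FMW]{FMW} R. Friedman, J. W. Morgan and E. Witten, Vector bundles over
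elliptic fibrations, \textit{J. Algebraic Geom.} \textbf{8} (1999).

\bibitem[GL]{GL} D. Gieseker and J. Li, Irreducibility of moduli of rank-2 vector
bundles on algebraic surfaces, \textit{J. Differential Geom.} \textbf{40} (1994).

\bibitem[GH]{GH} B. H. Gross and J. Harris, Real algebraic curves, \textit{Ann. Sci.
\'Ecole Norm. Sup.} \textbf{14} (1981).

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \textit{The geometry of moduli spaces of
sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[Mn]{Mn} N. E. Mn\"ev, The universality theorems on the classification
problem of configuration varieties and convex polytopes varieties, in
\textit{Topology and geometry, Rohlin Seminar}, Lecture Notes in Math. 1346,
Springer, 1988.

\bibitem[OG]{OG} K. G. O'Grady, Moduli of vector bundles on projective surfaces: some
basic results, \textit{Invent. Math.} \textbf{123} (1996).

\bibitem[Sc]{Sc} F. Schaffhauser, Real points of coarse moduli schemes of vector
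bundles on a real algebraic curve, \textit{J. Symplectic Geom.} \textbf{10} (2012).

\bibitem[SS]{SS} F. Schaffhauser and T. Scognamiglio, Connected components of real
loci in moduli spaces of vector and Higgs bundles over a Klein surface,
arXiv:2607.20161.

\bibitem[Ta]{Ta} C. H. Taubes, The stable topology of self-dual moduli spaces,
\textit{J. Differential Geom.} \textbf{29} (1989).

\bibitem[Wa]{Wa} S. Wang, Moduli spaces over manifolds with involutions,
\textit{Math. Ann.} \textbf{296} (1993).

\end{thebibliography}

\end{document}
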